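\documentclass[a4paper, reqno]{amsart}

\usepackage{amssymb, mathtools}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tp}{{\sf T}}
\newcommand{\defi}[1]{\textit{#1}}
\DeclareMathOperator{\trace}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}

\title{Size and structure of obtuse almost-equiangular sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let~$\alpha(n,t)$ be the largest number of unit vectors in~$\R^n$ such that any
three of them include two with inner product~$t$.  For~$t \in [-1,0]$, this
paper gives an explicit upper bound that is smaller than the analytic bound of
Bachoc, Bekker, Moustrou, and Oliveira, except at~$t=0$ and~$t=-1/n$, where both
are sharp.  Constructions from finite geometry then determine~$\alpha(n,t)$ up
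to a factor~$2+o(1)$ as~$n\to\infty$ and~$t\to 0^-$, and show
that~$\alpha(n,t) = (2+o(1))n$ if and only if~$|t| = o(n^{-2/3})$.
For~$n^{-1} \ll |t| \ll n^{-2/3}$ the difference~$2n-\alpha(n,t)$ has
order~$(n|t|)^3$, and the constant~$4$ that the upper bound gives for this term
is best possible.

The uniqueness question of the same authors is also settled: the double regular
simplex is the only type of set with~$2(n+1)$ points if and only if~$n \leq 6$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents


\section{Introduction}

Let~$n \geq 2$ and~$t \in [-1,1)$.  A subset of the unit
sphere~$S^{n-1}\subseteq\R^n$ is \defi{$t$-almost equiangular} if any three of
its points include two with inner product~$t$.  Write~$\alpha(n,t)$ for the
largest cardinality of such a set.  Only the obtuse case~$t \leq 0$ is treated
here, and the parameters
\[
  c \coloneqq -nt \qquad\text{and, for~$t<0$,}\qquad
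  k \coloneqq 1-1/t = (n+c)/c
\]
are used throughout.  Thus~$0 \leq c \leq n$ and~$k \geq 2$.

Rosenfeld~\cite{Ros} answered a question of Erd\H{o}s by
proving~$\alpha(n,0)=2n$.  Bezdek and L\'angi~\cite{BL}
proved~$\alpha(n,t) \leq 2(n+1)$ for~$t \leq 0$, which is attained at~$t=-1/n$.
Bachoc, Bekker, Moustrou, and Oliveira~\cite[Theorem~1.1]{BBMO} then used
semidefinite programming to obtain, for~$n \geq 3$, a bound
\[
  \alpha(n,t) \leq f(n,t) \leq (9k+7)^2/128,
\]
where~$f$ is a rational function recalled in Section~\ref{sec:comparison}.  They
also asked whether every set with~$2(n+1)$ points consists of two regular
simplices.

This paper improves their bound, constructs sets that show how close the new
bound is to the truth, and answers their question in every dimension.


\subsection{Upper bounds through eigenvalues}

Define
\[
  g(n,t) \coloneqq \begin{cases}
    \dfrac{4(n+c)^2}{3(n+c^2)-\sqrt{(n+c^2)^2-8nc(c-1)^2}}
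      &\text{if~$9c(c-1)^2 \leq n+c$;}\\[3ex]
    k(3+\sqrt{k})/2&\text{otherwise.}
  \end{cases}
\]
The following theorem is proved in Section~\ref{sec:upper}.

\begin{theorem}%
\label{thm:upper}
If~$n \geq 2$ and~$t \in [-1,0]$, then~$\alpha(n,t) \leq g(n,t)$.  If~$t<0$,
then also~$\alpha(n,t) \leq k(3+\sqrt{k})/2$.  For~$n \geq 3$ one
has~$g(n,t) \leq f(n,t)$, with equality only at~$t=0$ and~$t=-1/n$.
\end{theorem}

The theorem gives new exact values (Section~\ref{sec:sharp}).  For instance,
$\alpha(28,-1/14)=50$, and~$\alpha(n,-1/15)=56$ for all~$n \geq 35$, where the
dimension-free bound of~\cite{BBMO} is~$178$.

The proof rests on Rosenfeld's trace identities and keeps track of one
distinguished eigenvalue, as Polyanskii~\cite{Pol} did for small positive~$t$.
The dimension-free part is close to known estimates for the Lov\'asz theta
number.  The order~$k^{3/2}$ can be deduced from work of Konyagin~\cite{Kon},
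and the bound~$(1+o(1))k^{3/2}$ from work of Alon and Kahale~\cite{AK}.  The
inequality behind the constant~$1/2$ is the cubic case of a
Chebyshev-polynomial argument of Janzer and Yip~\cite{JY}.


\subsection{Lower bounds through finite geometry}

The pairs of simplices and the spindles of~\cite{BBMO} have at most~$2k+O(1)$
points, which is~$o(n)$ as soon as~$|t| \gg 1/n$.  In fact, sets with
nearly~$2n$ points exist for much larger~$|t|$.

\begin{theorem}%
\label{thm:threshold}
Let~$n \to \infty$ and let~$t \in [-1,0]$ depend on~$n$.
Then~$\alpha(n,t)=(2+o(1))n$ if and only if~$|t|=o(n^{-2/3})$.
If~$c \to \infty$ and~$c^3=o(n)$, then
\[
  2n-864c^3 \leq \alpha(n,t) \leq g(n,t) = 2n-(4+o(1))c^3,
\]
and there is a sequence of such pairs~$(n,t)$ along
which~$\alpha(n,t)=2n-(4+o(1))c^3$.
\end{theorem}

In the same range~$f(n,t)=2n-(1+o(1))c^3$.  So Theorem~\ref{thm:upper} raises
the constant of the second term from~$1$ to~$4$, and no bound can raise it
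further.  The next theorem also covers the range beyond the threshold.

\begin{theorem}%
\label{thm:order}
If~$n \to \infty$ and~$k \to \infty$, at arbitrary rates, then
\[
  1-o(1) \leq \frac{\alpha(n,t)}{\min\{n,\, k^{3/2}/4\}} \leq 2+o(1).
\]
If~$k=3q^2$ with~$q \geq 2$ a power of~$2$ and if~$n \geq 2q^3$,
then~$\alpha(n,t) \geq (2/\sqrt{27})k^{3/2}$.
\end{theorem}

When the dimension is unrestricted, a lower bound of order~$k^{3/2}$ already
follows from Alon's pseudorandom triangle-free graphs~\cite{Alon}.  The
construction in Section~\ref{sec:lower} starts instead from an idea of
Conlon~\cite{Con}, who replaced each line of a generalized quadrangle by a
complete bipartite graph.  Two steps are added to it: a doubling of the points,
which improves the constant, and a blow-up that gains two points for each new
dimension.

These results fall short of an asymptotic formula when~$|t|$ is at least of
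order~$n^{-2/3}$.  In particular, it is not decided here
whether~$k^{-3/2}\max_n \alpha(n,t)$ tends to~$1/2$.  Its lower limit is at
least~$1/4$, and its upper limit lies between~$2/\sqrt{27}=0.384\ldots$
and~$1/2$.


\subsection{Uniqueness of the double simplex}

Following~\cite{BBMO}, a $(-1/n)$-almost-equiangular subset of~$S^{n-1}$
with~$2(n+1)$ points is a \defi{maximum obtuse almost-equiangular set}, and a
\defi{double regular $n$-simplex} consists of the vertices of two disjoint
regular $n$-simplices inscribed in~$S^{n-1}$.  By~\cite[Theorem~1.4]{BBMO} the
two notions agree for~$n \leq 5$.  The general case is left open there and in
Bekker~\cite{Bek}; it is settled in Section~\ref{sec:unique}.

\begin{theorem}%
\label{thm:unique}
Let~$n \geq 2$.  All maximum obtuse almost-equiangular sets in~$S^{n-1}$ are
double regular $n$-simplices if and only if~$n \leq 6$.
\end{theorem}


\section{Preliminaries}

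The identity matrix, the all-ones matrix, and the all-ones vector are denoted
by~$I$, $J$, and~$e$.  The \defi{graph} of a symmetric matrix~$M$ has the row
indices as vertices, with distinct~$x$ and~$y$ adjacent if~$M_{xy} \neq 0$.
Call~$M$ \defi{$\lambda$-admissible} if it is positive semidefinite, its
diagonal entries are~$1$, its other entries are less than~$1$, its graph is
triangle free, and~$Me=\lambda e$.

\begin{lemma}%
\label{lem:gram}
Let~$t \in [-1,0)$ and let~$M$ be a $\lambda$-admissible matrix of order~$N$ and
rank~$r$.  If~$N \leq \lambda k$, then there is a $t$-almost-equiangular set
of~$N$ unit vectors in~$\R^r$ in which the pairs with inner product different
from~$t$ form the graph of~$M$.  If~$N=\lambda k$, then there is such a set
in~$\R^{r-1}$.
\end{lemma}

\begin{proof}
The matrix~$(1-t)M+tJ$ agrees with~$(1-t)M$ on~$e^\perp$ and has
eigenvalue~$-t(\lambda k-N)$ on~$e$.  So it is positive semidefinite of rank at
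most~$r$, and of rank~$r-1$ if~$N=\lambda k$.  Its diagonal entries are~$1$ and
its other entries are less than~$1$, so it is the Gram matrix of~$N$ distinct
unit vectors.  An entry equals~$t$ exactly when the same entry of~$M$ is zero.
\end{proof}

If~$c \leq 1$, then~$S^{n-1}$ contains~$n$ points with pairwise inner
product~$t$.  Taking two disjoint such sets gives
\begin{equation}%
\label{eq:trivial}
  \alpha(n,t) \geq 2n\qquad\text{for~$c \leq 1$.}
\end{equation}


\section{Upper bounds from the trace identities}%
\label{sec:upper}

\subsection{The spectral analysis}

Let~$S \subseteq S^{n-1}$ be a $t$-almost-equiangular set of~$N$ points,
with~$t \leq 0$, and put~$y \coloneqq N/(n+c)$.  As in~\cite{Pol},
lift~$x \in S$ to the unit vector~$(x,\sqrt{-t})/\sqrt{1-t}$ of~$\R^{n+1}$.
Let~$V$ be the matrix whose columns are the lifted vectors,
let~$M \coloneqq V^\tp V$, and let~$0 \leq \xi_0 \leq \cdots \leq \xi_n$ be the
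eigenvalues of~$VV^\tp$.  If~$h$ is the last standard basis vector,
then~$h^\tp VV^\tp h=cy$.  Hence
\begin{equation}%
\label{eq:rayleigh}
  \xi_0+\cdots+\xi_n = N = ny+cy\qquad\text{and}\qquad
  \xi_0 \leq cy \leq \xi_n.
\end{equation}

Pairs with inner product~$t$ lift to orthogonal pairs.  So~$M-I$ has zero
diagonal and a triangle-free graph, whence~$\trace(M-I)=\trace (M-I)^3=0$.  The
polynomial
\[
  \varphi(x) \coloneqq (x-1)^3-(x-1) = x(x-1)(x-2)
\]
vanishes at~$0$, and~$M$ and~$VV^\tp$ have the same nonzero eigenvalues,
so~$\sum_i \varphi(\xi_i)=0$.  Subtracting from~$\varphi$ its tangent at~$z$
gives
\[
  \psi_z(x) \coloneqq \varphi(x)-\varphi(z)-\varphi'(z)(x-z) = (x-z)^2(x+2z-3).
\]
For~$z \geq 3/2$ this function is nonnegative on~$[0,\infty)$ and strictly
increasing on~$[z,\infty)$.  With~\eqref{eq:rayleigh}, the choices~$z=3/2$
and~$z=y$ yield
\begin{align}
  \label{eq:id-free}\sum_{i=0}^n \psi_{3/2}(\xi_i) &= N/4,\\
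  \label{eq:id-dim}\sum_{i=0}^n \psi_y(\xi_i)-\psi_y(cy)
    &= -n\varphi(y)-\varphi(cy) = -yQ(y),
\end{align}
where
\[
  \begin{split}
  Q(z) &\coloneqq n(z-1)(z-2)+c(cz-1)(cz-2)\\
       &= (n+c^3)z^2-3(n+c^2)z+2(n+c).
  \end{split}
\]

\begin{proof}[Proof of the two bounds in Theorem~\ref{thm:upper}]
Let~$t<0$, so that~$cy=N/k$.  If~$N/k \geq 3/2$, then~\eqref{eq:rayleigh}
and~\eqref{eq:id-free} give~$\psi_{3/2}(N/k) \leq N/4$, that
is,~$(N/k-3/2)^2 \leq k/4$.  So~$N \leq k(3+\sqrt{k})/2$ in any case.

It remains to treat the case~$9c(c-1)^2 \leq n+c$, which includes
every~$c \leq 1$.  Then~$4Q(3/2)=9c(c-1)^2-n-c \leq 0$, so~$Q$ has real roots
and the larger one,~$y_+$, is at least~$3/2$.  The identity
\begin{equation}%
\label{eq:cs}
  (n+c)(n+c^3) = (n+c^2)^2+nc(c-1)^2
\end{equation}
shows that the discriminant of~$Q$ is~$(n+c^2)^2-8nc(c-1)^2$, and
so~$g(n,t)=(n+c)y_+$.  The task is to prove that~$y \leq y_+$.
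\medbreak

\noindent
{\sc Case~$c \geq 1$.}  One may assume that~$y \geq 3/2$.
Then~$\xi_n \geq cy \geq y$ gives~$\psi_y(\xi_n) \geq \psi_y(cy)$,
so~$Q(y) \leq 0$ by~\eqref{eq:id-dim}.
\medbreak

\noindent
{\sc Case~$c<1$.}  Since
\[
  Q\Bigl(\frac{2n}{n+c}\Bigr) = \frac{2c^2(n-1)(c(2n-1)-3n)}{(n+c)^2} \leq 0,
\]
one may assume that~$N \geq 2n+1$, and then~$y \geq 5/3$.  As~$\xi_0 \leq cy$,
the inequality~$Q(y) \leq 0$ follows from~\eqref{eq:id-dim} once the minimum
of~$\psi_y$ on~$[0,cy]$ is shown to be attained at~$cy$.

Now~$\psi_y'(x)=3(x-y)(x+y-2)$.  If~$y \geq 2$, then~$\psi_y$ decreases
on~$[0,y]$.  If~$y<2$, then on~$[0,y]$ it first increases and then decreases, so
it suffices to compare the endpoints~$0$ and~$cy$.  In this
case~$2n+1 \leq N<2(n+c)$ gives~$c>1/2$.
Hence~$c(3-cy) \geq c(3-2c) \geq 1 \geq 3(2-y)$ and
\[
  \psi_y(0)-\psi_y(cy) = cy^2\bigl(c(3-cy)-3(2-y)\bigr) \geq 0.\qedhere
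\]
\end{proof}


\subsection{Comparison with the analytic 3-point bound}%
\label{sec:comparison}

The bound of~\cite[Theorem~1.1]{BBMO} is~$f(n,t)=p^2n(1-t)^2/(2(nt^2+1))$, with
\[
  p = \frac{8n^2t^4(2n-1)-9n^2t^3(n-1)+(2nt^2-3t+4)(7n+1)}
           {2(1-t)(1+7n-2n^2t^3(2n-1))}.
\]
Substituting~$t=-c/n$ gives~$p=2(1-\varepsilon)$ and
\[
  f(n,t) = \frac{2(n+c)^2}{n+c^2}(1-\varepsilon)^2,\quad\text{where}\quad
  \varepsilon \coloneqq \frac{nc(c-1)^2}{4(n+c)(n+\zeta c^3)},\quad
  \zeta \coloneqq \frac{4n-2}{7n+1}.
\]

\begin{proof}[Proof of the last statement in Theorem~\ref{thm:upper}]
Suppose first that~$9c(c-1)^2 \leq n+c$ and
put~$v \coloneqq nc(c-1)^2/(n+c^2)^2$.  Since~$Q$ has real roots,~$v \leq 1/8$,
and
\begin{equation}%
\label{eq:g-v}
  g(n,t) = \frac{2(n+c)^2}{n+c^2}\cdot\frac{2}{3-\sqrt{1-8v}}
  \leq \frac{2(n+c)^2}{n+c^2}\cdot\frac{1}{1+2v}.
\end{equation}
If~$c \in \{0,1\}$, then~$v=\varepsilon=0$ and~$f=g$.  Otherwise~$v>0$.
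For~$n \geq 3$ one has~$\zeta \geq 5/11$, so~$\varepsilon \leq 11v/20$
by~\eqref{eq:cs}.  Hence~$(1-\varepsilon)^2(1+2v) \geq (1-11v/10)(1+2v)>1$, and
so~$f>g$.

Suppose next that~$9c(c-1)^2>n+c$.  Put~$\sigma \coloneqq \sqrt{k}$,
$m \coloneqq k-1=n/c$, and~$x \coloneqq c-1$, so that~$x>\sigma/3$.
From~$\zeta \geq (4/7)(1-1/n) \geq 4x/(7c)$ it follows that
\[
  \varepsilon \leq \frac{7mx^2}{4k(7m+4cx)},\qquad\text{while}\qquad
  f(n,t) \geq \frac{2k^2c(1-2\varepsilon)}{k+x}.
\]
So~$f>g$ holds if~$4mx-8kc\varepsilon>(\sigma-1)(k+x)$.  Insert the bound
for~$\varepsilon$, divide by~$\sigma-1$, and clear the denominator to see that
it suffices to have
\[
  7m\bigl((4\sigma+3)x-k\bigr)+2cx\bigl((\sigma-1)x-2k\bigr) > 0.
\]
Since~$k<3\sigma x$, the left-hand side divided by~$x$ is greater than
\[
  7m(\sigma+3)+2c\bigl((\sigma-1)c-(2\sigma-1)(\sigma+1)\bigr).
\]
For fixed~$\sigma$, the minimum of this quadratic function of~$c$ is
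\[
  \frac{\sigma+1}{2(\sigma-1)}\,(10\sigma^3+14\sigma^2-67\sigma+41).
\]
The cubic factor equals~$69-47\sqrt{2}>0$ at~$\sigma=\sqrt{2}$ and is increasing
for~$\sigma \geq \sqrt{2}$, which finishes the proof.
\end{proof}


\subsection{Sharp cases}%
\label{sec:sharp}

If~$c<1/2$, then~$Q(3/2)<0 \leq Q(2)$, so~$g(n,t) \leq 2(n+c)<2n+1$.  Together
with~\eqref{eq:trivial} this gives
\[
  \alpha(n,t)=2n\qquad\text{for~$-1/(2n)<t \leq 0$.}
\]

Next, let~$A$ be the adjacency matrix of a triangle-free $d$-regular graph
on~$N$ vertices whose least eigenvalue~$-s<-1$ has multiplicity~$m$.
Then~$I+A/s$ is $(1+d/s)$-admissible, and Lemma~\ref{lem:gram} gives~$N$ points
in dimension~$N-m-1$ for~$k=Ns/(d+s)$.  For the four graphs in
Table~\ref{tab:exact}, whose spectra can be found in~\cite{BCN}, this matches
the integer part of the upper bound.

\begin{table}[ht]
\begin{tabular}{lcccccc}
Graph & $d$ & $s$ & $m$ & $t$ & $n$ & $\alpha(n,t)$\\\hline
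Petersen & 3 & 2 & 4 & $-1/3$ & $\geq 5$ & 10\\
Clebsch & 5 & 3 & 5 & $-1/5$ & $\geq 10$ & 16\\
Hoffman--Singleton & 7 & 3 & 21 & $-1/14$ & $28$ & 50\\
Gewirtz & 10 & 4 & 20 & $-1/15$ & $\geq 35$ & 56
\end{tabular}
\medskip
\caption{Exact values given by Theorem~\ref{thm:upper}.}
\label{tab:exact}
\end{table}

Strongly regular graphs are the only source of equality for~$t<-1/n$.

\begin{theorem}
If~$t<-1/n$ and a $t$-almost-equiangular subset of~$S^{n-1}$ has
exactly~$g(n,t)$ points, then its pairs with inner product different from~$t$
form a triangle-free strongly regular graph.
\end{theorem}

\begin{proof}
Let~$z=y_+$ in the first case of the definition of~$g$ and~$z=3/2$ in the
second.  Since~$Q(2)>0$, in both cases~$3/2 \leq z<2$, and also~$cy>z$.
Equality in the proof of the bound forces~$\xi_n=cy$ and~$\xi_i \in \{0,z\}$
for~$i<n$.  So~$h$ is an eigenvector of~$VV^\tp$ for~$\xi_n$, and as~$V^\tp h$
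is a nonzero multiple of~$e$, one has~$Me=cye$.  Hence~$M^2-zM=\gamma J$ for
some~$\gamma>0$.

The graph of~$M$ is triangle free, so on its edges the entries of~$M^2$ are
twice those of~$M$.  Thus~$M=I+\gamma(2-z)^{-1}A$, where~$A$ is the adjacency
matrix of the graph, and~$A^2$ is a linear combination of~$I$, $A$, and~$J$.
\end{proof}


\section{Constructions}%
\label{sec:lower}

\subsection{The blow-up}

The next lemma enlarges an admissible matrix while keeping both~$\lambda$ and
the difference~$2\rank M-N$ fixed.

\begin{lemma}%
\label{lem:blowup}
Let~$M$ be a $\lambda$-admissible matrix of order~$N$ whose graph has a perfect
matching.  For every integer~$m \geq 1$ there is a $\lambda$-admissible matrix
of order~$mN$ and rank~$\rank M+(m-1)N/2$.
\end{lemma}

\begin{proof}
Let~$\Pi$ be the adjacency matrix of the matching, so that~$I+\Pi$ is positive
semidefinite of rank~$N/2$.  Let~$P$ be the~$m \times m$ projection~$J/m$ and
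set
\[
  M' \coloneqq M \otimes P+(I+\Pi) \otimes (I-P).
\]
Then~$M'$ is positive semidefinite, has the stated rank, and
satisfies~$M'e=\lambda e$.  Its diagonal blocks are identity matrices.
For~$x \neq y$ its~$(x,y)$ block is~$M_{xy}P+\Pi_{xy}(I-P)$, which has all
entries less than~$1$ and vanishes unless~$xy$ is an edge.  So the graph of~$M'$
has a homomorphism to the graph of~$M$, and is triangle free.
\end{proof}


\subsection{The doubled quadrangle}

Let~$q$ be a prime power.  Call the elements of~$\F_q^3$ \defi{points}, and call
a set~$p+\F_q(1,u,u^2)$, with~$p \in \F_q^3$ and~$u \in \F_q$, a \defi{line}.
This is an affine part of a classical generalized quadrangle.  Each line has~$q$
points and each point is on~$q$ lines.  The directions given by up to three
distinct values of~$u$ are linearly independent, so three pairwise collinear
points always lie on a single line.

Let~$X$ be the point-line incidence matrix.  A \defi{signing} of~$X$ is a
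matrix~$Y$ obtained from~$X$ by changing the signs of some entries.
Write~$\|Y\|$ for the operator norm.

\begin{lemma}%
\label{lem:signing}
There is a signing~$Y$ with~$\|Y\|^2 \leq 4q$.  If~$q$ is even, there is one
with~$\|Y\|^2 \leq 3q$.
\end{lemma}

\begin{proof}
Marcus, Spielman, and Srivastava~\cite{MSS} proved that every $q$-regular graph
with~$q \geq 2$ has a signed adjacency matrix with largest eigenvalue at
most~$2\sqrt{q-1}$.  Applied to the bipartite incidence graph, this gives the
first claim.

For even~$q$, let~$\chi(a) \coloneqq (-1)^{\Tr a}$, where~$\Tr$ is the trace
from~$\F_q$ to~$\F_2$.  If~$p=(p_0,p_1,p_2)$ lies on a line~$\ell$ with
direction~$(1,u,u^2)$, set~$Y_{p\ell} \coloneqq \chi(u^3p_0)$.  Then~$YY^\tp$ is
invariant under translations, so the characters~$p \mapsto \chi(w \cdot p)$
with~$w \in \F_q^3$ form a basis of eigenvectors.  The eigenvalue for~$w$ is
\[
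  \sum_{u \in \F_q}\sum_{a \in \F_q}\chi\bigl(a(u^3+w_2u^2+w_1u+w_0)\bigr),
\]
which is~$q$ times the number of roots of a cubic polynomial.
\end{proof}

Counting roots of cubics is also how Kopparty~\cite{Kop} bounds the eigenvalues
of his triangle-free Cayley graphs.

\begin{lemma}%
\label{lem:double}
Let~$\beta=4q$, or let~$q$ be even and~$\beta=3q$.  There is a
$(2q^2/\beta)$-admissible matrix of order~$2q^3$ whose graph has a perfect
matching.
\end{lemma}

\begin{proof}
Take a signing~$Y$ with~$\|Y\|^2 \leq \beta$ and consider the matrix
\[
  M \coloneqq \frac{1}{\beta}XX^\tp \otimes \begin{pmatrix}1&1\\1&1\end{pmatrix}
  +\Bigl(I-\frac{1}{\beta}YY^\tp\Bigr) \otimes
  \begin{pmatrix}1&-1\\-1&1\end{pmatrix},
\]
indexed by the pairs~$(p,\delta)$ with~$p$ a point and~$\delta=\pm1$.  It is
positive semidefinite, has unit diagonal, and satisfies~$Me=(2q^2/\beta)e$.  The
entry for~$(p,1)$ and~$(p,-1)$ is~$2q/\beta-1<0$, so these pairs form a perfect
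matching.  If~$p \neq p'$ lie on a line~$\ell$, then the entry for~$(p,\delta)$
and~$(p',\delta')$ is
\[
  (1-\delta Y_{p\ell}\,\delta' Y_{p'\ell})/\beta \in \{0,2/\beta\}.
\]
All remaining entries are zero.

The points underlying a triangle in the graph of~$M$ would be pairwise
collinear, and so would lie on one line~$\ell$.
But~$(p,\delta) \mapsto \delta Y_{p\ell}$ is a proper 2-coloring of the vertices
with~$p \in \ell$.  So there is no triangle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
The upper bound follows from Theorem~\ref{thm:upper} and the bound~$2(n+1)$
of~\cite{BL}.  Lemmas~\ref{lem:gram} and~\ref{lem:double}
give~$\alpha(n,t) \geq 2q^3$ whenever~$n \geq 2q^3$ and~$k \geq \beta q$.
With~$\beta=3q$ this is the last claim.  With~$\beta=4q$, take the largest
prime~$q$ such that~$2q^3 \leq n$ and~$4q^2 \leq k$.  By the prime number
theorem,~$2q^3=(1-o(1))\min\{n,k^{3/2}/4\}$.
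\end{proof}


\subsection{The Preparata graphs}

Let~$s \geq 4$ be a power of~$2$.  De Caen, Mathon, and Moorhouse~\cite{CMM}
constructed a distance-regular antipodal cover of the complete graph, related to
the Preparata code, with the following properties.  Its~$s^4/2$ vertices are
split into~$s^2$ independent sets called \defi{fibers}, and the edges between
any two fibers form a perfect matching.  Adjacent vertices have no common
neighbor, and nonadjacent vertices in different fibers have exactly two.

\begin{lemma}%
\label{lem:preparata}
Let~$c \geq 2$ be a power of~$2$, let~$m \geq 1$ be an integer, and
let~$n=4mc^4+2c^3+2c^2-c$.  Then~$\alpha(n,-c/n) \geq 2n-4c^3-4c^2+2c$.
\end{lemma}

\begin{proof}
Let~$A$ be the adjacency matrix of the graph above for~$s=2c$, and
let~$N=s^4/2$.  If~$T$ is the matrix with entry~$1$ for vertices in the same
fiber and~$0$ elsewhere, then
\[
  A^2+2A = (s^2-1)I+2J-2T.
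\]
On vectors that are constant on fibers,~$A$ acts as the adjacency matrix of a
complete graph, with eigenvalues~$s^2-1$ and~$-1$ and trace~$0$.  On the
orthogonal complement, which has dimension~$N-s^2$, it therefore has trace~$0$
and eigenvalues~$-1 \pm s$.  So~$-1-s$ has multiplicity~$(1-1/s)(N-s^2)/2$.

It follows that~$M \coloneqq I+A/(s+1)$ is $s$-admissible with
\[
  2\rank M-N = s^3/2+s^2-s = 4c^3+4c^2-2c.
\]
Pairing up the fibers gives a perfect matching, so Lemma~\ref{lem:blowup} gives
an $s$-admissible matrix of rank~$n$ and order~$mN=2n-4c^3-4c^2+2c$.
Since~$mN \leq 2n \leq sk$, Lemma~\ref{lem:gram} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
The first step is to show that
\begin{equation}%
\label{eq:lower}
  \alpha(n,t) \geq 2n-864c^3\qquad\text{for all~$n$ and all~$c \geq 1$.}
\end{equation}
Let~$q$ be the power of~$2$ with~$3c \leq q<6c$.  If~$n<2q^3$, the right-hand
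side is negative.  Otherwise, apply Lemma~\ref{lem:blowup}
with~$m=\lfloor n/q^3\rfloor-1$ to the matrix of Lemma~\ref{lem:double}
with~$\beta=3q$.  The result is $(2q/3)$-admissible, has rank at
most~$(m+1)q^3 \leq n$, and has order~$2mq^3 \leq 2n \leq (2q/3)k$.  By
Lemma~\ref{lem:gram}, $\alpha(n,t) \geq 2mq^3>2n-4q^3$, which
proves~\eqref{eq:lower}.

If~$c \to \infty$ and~$c^3=o(n)$, then~\eqref{eq:g-v} applies for large~$n$,
with~$v=(1+o(1))c^3/n$.  So
\[
  g(n,t) = (2n+O(c^2))\bigl(1-(2+o(1))v\bigr) = 2n-(4+o(1))c^3.
\]
The pairs of Lemma~\ref{lem:preparata} have~$n \geq 4c^4$, so as~$c \to \infty$
they lie in this range and attain this estimate.

The condition~$|t|=o(n^{-2/3})$ is the same as~$c^3=o(n)$.  If it holds,
then~$\alpha(n,t)=(2+o(1))n$ by~\eqref{eq:trivial}, \eqref{eq:lower}, and the
bound~$2(n+1)$.  If it fails, pass to a subsequence on which~$c^3 \geq \eta n$
for some fixed~$\eta>0$.  Where~$9c(c-1)^2 \leq n+c$, one has~$c=O(n^{1/3})$,
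and~\eqref{eq:g-v} gives~$g(n,t) \leq (2+o(1))n/(1+2\eta)$.
Elsewhere~$3+\sqrt{k}<3c$, so~$g(n,t)<3(n+c)/2$.  This is at most~$7n/4$
if~$c \leq n/6$, while for~$c>n/6$ one has~$k<7$ and~$g(n,t)$ is bounded.  In
every case~$\alpha(n,t)/n$ stays away from~$2$.
\end{proof}


\section{Sets with $2(n+1)$ points}%
\label{sec:unique}

Let~$S$ be a maximum obtuse almost-equiangular set.  In the notation of
Section~\ref{sec:upper} one has~$c=1$ and~$y=2$, so~\eqref{eq:id-dim}
gives~$VV^\tp=2I$.  Hence~$O \coloneqq M-I$ satisfies:
\begin{equation}%
\label{eq:O}
  \begin{minipage}{0.8\textwidth}
  $O$ is symmetric and orthogonal, its diagonal is zero, its graph is triangle
  free, and~$Oe=e$.
  \end{minipage}
\end{equation}
This is the matrix of~\cite[Theorem~1.3]{BBMO}.  An independent set of its graph
is a regular simplex, and so has at most~$n+1$ vertices.  Therefore~$S$ is a
double regular $n$-simplex if and only if the graph of~$O$ is bipartite.


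\subsection{Pentagonal partitions}

A \defi{pentagonal partition} of a graph is a partition of its vertices into
possibly empty sets~$V_1$, \dots,~$V_5$ such that every edge joins~$V_i$
to~$V_{i+1}$ for some~$i$, with indices modulo~$5$.  The split $5$-cycle, which
Deaett~\cite{Dea} realized for~$t=0$, has such a partition with all parts of
size~$2$.  The condition~$Oe=e$ rules out parts this small.

\begin{lemma}%
\label{lem:small-part}
Let~$O$ satisfy~\eqref{eq:O}.  If its graph has a pentagonal partition in which
some part has at most two vertices, then the graph is bipartite.
\end{lemma}

\begin{proof}
Write~$O_{i,j}$ and~$e_i$ for the blocks of~$O$ and~$e$.  The equation~$O^2=I$
gives
\[
  O_{i,i-1}^\tp O_{i,i+1}=0\qquad\text{and}\qquad
  O_{i,i-1}O_{i,i-1}^\tp+O_{i,i+1}O_{i,i+1}^\tp=I.
\]
So~$\R^{V_i}$ is the orthogonal direct sum of the column spaces~$E_i^-$
of~$O_{i,i-1}$ and~$E_i^+$ of~$O_{i,i+1}$.  The components of~$e_i$ in this sum
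are given by~$e_i=O_{i,i-1}e_{i-1}+O_{i,i+1}e_{i+1}$.

Put~$a_i \coloneqq \rank O_{i,i+1}$
and~$b_i \coloneqq e_i^\tp O_{i,i+1}e_{i+1}$.  The spaces~$E_i^-$ and~$E_i^+$
have dimensions~$a_{i-1}$ and~$a_i$, and the components of~$e_i$ have squared
norms~$b_{i-1}$ and~$b_i$.  Thus~$a_{i-1}+a_i=|V_i|=b_{i-1}+b_i$ for all~$i$.
Since~$5$ is odd, it follows that~$a_i=b_i$ for all~$i$.

Now let~$|V_i| \leq 2$.  If~$a_{i-1}=a_i=1$, then~$E_i^+$ is spanned by a unit
vector~$(u_1,u_2)$ with~$(u_1+u_2)^2=b_i=1$, so~$E_i^+$ and~$E_i^-$ are the two
coordinate axes.  Otherwise one of the two spaces is zero.  Either way, no
vertex of~$V_i$ has neighbors in both~$V_{i-1}$ and~$V_{i+1}$.  Splitting~$V_i$
accordingly gives a homomorphism from the graph to a path.
\end{proof}

\begin{lemma}%
\label{lem:fourteen}
If~$O$ satisfies~\eqref{eq:O} and has order~$14$, then its graph has a
pentagonal partition.
\end{lemma}

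\begin{proof}
Since the rows of~$O$ are orthogonal, two distinct vertices with a common
neighbor have a second one.  Let~$W$ be a maximum independent set.  The Ramsey
number~$R(3,5)$ is~$14$~\cite{GG}, so~$|W| \geq 5$.  Listing~$W$ first, write
\[
  O=\begin{pmatrix}0&B\\B^\tp&D\end{pmatrix}.
\]
Then~$BB^\tp=I$, so~$D^2=I-B^\tp B$ is a projection of rank~$14-2|W| \leq 4$.
As~$\trace D=0$, the matrix~$D$ has at most two positive and at most two
negative eigenvalues.
\medbreak

\noindent
{\sc The graph of~$D$.}  The bilinear form on~$\R^2 \otimes \R^2$ given
by~$\langle a \otimes b,a' \otimes b'\rangle=\det(a,a')\det(b,b')$ is symmetric
of signature~$(2,2)$, and its isotropic vectors are the tensors~$a \otimes b$.
So~$D$ is a Gram matrix for this form, and since its diagonal is zero there are
vectors~$a_x$, $b_x \in \R^2$ with
\[
  D_{xy}=\det(a_x,a_y)\det(b_x,b_y).
\]

Let~$Z$ be the set of isolated vertices in the graph of~$D$.  Regard each of its
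other vertices~$x$ as an edge~$(\R a_x,\R b_x)$ of an auxiliary bipartite graph
between two copies of the projective line.  Two vertices are adjacent exactly
when their auxiliary edges are disjoint, so the auxiliary graph has no matching
of size~$3$.  By K\H{o}nig's theorem, two nodes cover all auxiliary edges.  No
auxiliary edge contains both nodes, since it would come from a vertex of~$Z$.
After interchanging the roles of~$a$ and~$b$ if needed, one of the nodes is in
the first copy.  Let~$U$ be the set of vertices that it covers and~$V$ the set
of those covered by the other node.

Then~$U$ and~$V$ are independent, and~$\R a_x \neq \R a_y$ for~$x \in U$
and~$y \in V$.  Call~$\R b_x$ the \defi{label} of~$x$.  Vertices~$x \in U$
and~$y \in V$ are nonadjacent if and only if they have the same label.
Let~$U_b$ and~$V_b$ be the sets of vertices of~$U$ and~$V$ with label~$b$.
\medbreak

\noindent
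{\sc Mixed vertices.}  Call~$w \in W$ \defi{mixed} if it has a
neighbor~$x \in U$ and a neighbor~$y \in V$.  The goal is to show that there is
no mixed vertex, so suppose that~$w$ is one.  Then~$D_{xy}=0$.  The~$U \times V$
block of~$D$ has a zero entry but no zero row or column, so its rank is at
least~$2$.  Hence~$\rank D=4$ and~$|W|=5$.

As there are no triangles, all neighbors of~$w$ in~$U \cup V$ have the same
label~$b$.  Let~$W_b$ be the set of mixed vertices that belong to~$b$ in this
way.  A second common neighbor of~$x$ and~$y$ must lie in~$W$,
so~$|W_b| \geq 2$.  The vertex~$x$ has a neighbor~$y' \in V$, and a second
common neighbor of~$w$ and~$y'$ must lie in~$U_b$.  So~$|U_b| \geq 2$, and
likewise~$|V_b| \geq 2$.

If there were a mixed vertex with a label~$b' \neq b$,
then~$U_b \cup V_b \cup W_{b'}$ would be an independent set with at least six
vertices.  So all mixed vertices lie in~$W_b$.  Let~$W'$ and~$W''$ be the sets
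of vertices of~$W$ with a neighbor in~$U \setminus U_b$ and
in~$V \setminus V_b$, respectively.  Then~$W'$, $W''$, and~$W_b$ are pairwise
disjoint.  The set~$(W \setminus W') \cup (U \setminus U_b)$ is independent,
so~$|U \setminus U_b| \leq |W'|$, and likewise~$|V \setminus V_b| \leq |W''|$.
Therefore
\[
  |U \setminus U_b|+|V \setminus V_b| \leq 5-|W_b| \leq 3.
\]
There are nine vertices outside~$W$, so the independent
set~$U_b \cup V_b \cup Z$ has at least six vertices, a contradiction.
\medbreak

Finally, let~$W_U$ be the set of vertices of~$W$ with a neighbor in~$U$.  Since
no vertex is mixed,~$U$, $V$, $W \setminus W_U$, $Z$, $W_U$ is a pentagonal
partition.
\end{proof}


\subsection{Uniqueness and nonuniqueness}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Let~$n \leq 6$ and let~$O$ be the matrix of a maximum obtuse almost-equiangular
set.  The direct sum of~$O$ and~$6-n$ copies
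of~$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ has order~$14$
and satisfies~\eqref{eq:O}.  By Lemma~\ref{lem:fourteen} its graph has a
pentagonal partition, and one of the five parts has at most two vertices.  By
Lemma~\ref{lem:small-part} the graph is bipartite, so the set is a double
regular $n$-simplex.

Now let~$n \geq 7$ and put~$(a_1,\ldots,a_5) \coloneqq (1,2,1,2,n-5)$.  Take
disjoint sets~$V_i$ with~$|V_i|=a_{i-1}+a_i \geq 3$; together they have~$2(n+1)$
elements.  Let~$\Pi$ be the adjacency matrix of a perfect matching on their
union with~$a_i$ edges between~$V_i$ and~$V_{i+1}$.  Let~$R$ be the
block-diagonal matrix with blocks
\[
  R_i \coloneqq \frac{2}{|V_i|}J-I.
\]
Each~$R_i$ is symmetric and orthogonal, fixes the all-ones vector, and has no
zero entry.  Set~$O \coloneqq R\Pi R$.  The~$V_i$ form a pentagonal partition of
its graph, and so~$O$ satisfies~\eqref{eq:O}.

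Every row of~$O_{i,i\pm1}=R_i\Pi_{i,i\pm1}R_{i\pm1}$ is nonzero, because~$R_i$
has no zero entry and~$R_{i\pm1}$ is invertible.  So each vertex of~$V_i$ has
neighbors in both~$V_{i-1}$ and~$V_{i+1}$.  In particular, no entry of~$O$
equals~$1$.  Thus~$I+O$ is $2$-admissible, and its rank is~$n+1$
since~$\trace O=0$.  Lemma~\ref{lem:gram} with~$k=n+1$ turns it into a maximum
obtuse almost-equiangular set in~$S^{n-1}$.

As~$a_1=a_3=1$, the blocks~$O_{1,2}$ and~$O_{3,4}$ are outer products of vectors
without zero entries.  So~$V_1$ is completely joined to~$V_2$, and~$V_3$
to~$V_4$.  Choose a vertex of~$V_5$, a neighbor of it in each of~$V_1$
and~$V_4$, and an edge between~$V_2$ and~$V_3$.  These five vertices form a
cycle.  The graph of~$O$ is therefore not bipartite, and the set is not a double
regular $n$-simplex.
\end{proof}


\begin{thebibliography}{99}

\bibitem{Alon}
N. Alon, Explicit Ramsey graphs and orthonormal labelings,
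\textit{Electron. J. Combin.} 1 (1994), R12.

\bibitem{AK}
N. Alon and N. Kahale, Approximating the independence number via the
$\vartheta$-function, \textit{Math. Program.} 80 (1998), 253--264.

\bibitem{BBMO}
C. Bachoc, B. Bekker, P. Moustrou, and F.M. de Oliveira Filho, Obtuse
almost-equiangular sets, arXiv:2504.11086, 2025.

\bibitem{Bek}
B. Bekker, Optimization hierarchies for extremal geometry through complete
positivity, arXiv:2609.34845, 2026.

\bibitem{BL}
K. Bezdek and Z. L\'angi, Almost equidistant points on $S^{d-1}$,
\textit{Period. Math. Hungar.} 39 (1999), 139--144.

\bibitem{BCN}
A.E. Brouwer, A.M. Cohen, and A. Neumaier, \textit{Distance-Regular Graphs},
Springer, Berlin, 1989.

\bibitem{CMM}
D. de Caen, R. Mathon, and G.E. Moorhouse, A family of antipodal
distance-regular graphs related to the classical Preparata codes,
\textit{J. Algebraic Combin.} 4 (1995), 317--327.

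\bibitem{Con}
D. Conlon, A sequence of triangle-free pseudorandom graphs,
\textit{Combin. Probab. Comput.} 26 (2017), 195--200.

\bibitem{Dea}
L. Deaett, The minimum semidefinite rank of a triangle-free graph,
\textit{Linear Algebra Appl.} 434 (2011), 1945--1955.

\bibitem{GG}
R.E. Greenwood and A.M. Gleason, Combinatorial relations and chromatic graphs,
\textit{Canad. J. Math.} 7 (1955), 1--7.

\bibitem{JY}
O. Janzer and F. Yip, Short monochromatic odd cycles, preprint, 2025.

\bibitem{Kon}
S.V. Konyagin, Systems of vectors in Euclidean space and an extremal problem for
polynomials, \textit{Mat. Zametki} 29 (1981), 63--74.

\bibitem{Kop}
S. Kopparty, Cayley graphs, lecture notes, Rutgers University.

\bibitem{MSS}
A.W. Marcus, D.A. Spielman, and N. Srivastava, Interlacing families I: Bipartite
Ramanujan graphs of all degrees, \textit{Ann. of Math.} 182 (2015), 307--325.

\bibitem{Pol}
A. Polyanskii, On almost-equidistant sets II, arXiv:1708.02039, 2017.

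\bibitem{Ros}
M. Rosenfeld, Almost orthogonal lines in $E^d$, in: \textit{Applied Geometry and
Discrete Mathematics}, DIMACS Ser. Discrete Math. Theoret. Comput. Sci.~4, AMS,
1991, 489--492.

\end{thebibliography}

\end{document}
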